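# Zero-energy states of deformed Heisenberg ferromagnets on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deform the Heisenberg ferromagnet, on any infinite connected graph and with any spins $s_x$, by an arbitrary matrix $T_x\in SL(2,\mathbb C)$ at each site, and determine all zero-energy states. If $\sum_x s_x\|T_x\|^{-4}$ diverges, they are the mixtures of a sphere of product states. If it converges, they consist of at most one sector of density matrices together with a simplex of product states. We give a necessary and sufficient condition for the zero-energy observables of Gottstein and Werner to form a C\*-algebra, and identify this algebra. Apart from one degenerate case, it is an extension of the continuous functions on a limit set by the compact operators. The limit set has two points for the $q$-deformed chain, and for other models it is the limit set of a Kleinian group. The condition fails for a translation invariant nearest neighbour spin-1/2 chain, whose complete set of ground states is not the state space of any C\*-algebra.

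**Mathematics Subject Classification:** 82B10, 82B20, 46L30, 47B20.

## 1. Introduction

A state of an infinite quantum spin system has *zero energy* if it minimizes each term of the interaction separately. In finite volume such states are found by linear algebra, but their infinite volume limits can be very different for models with the same finite volume degeneracy. The isotropic and the $q$-deformed spin-1/2 ferromagnet both have $n+1$ ground states on $n$ sites. The first has a sphere of mutually disjoint pure zero-energy states [HM]. For the second, Gottstein and Werner [GW] found two isolated states and a whole Hilbert space of kinks.

Their tool was an inductive limit $\mathcal B_\infty$ of the algebras of operators on the finite volume ground state spaces. The states of $\mathcal B_\infty$ are the zero-energy states. If the inductive system has the *product property*, then $\mathcal B_\infty$ is a C\*-algebra. This property was checked in [GW] for three families by three different arguments, and the general case was left open.

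Matsui [Ma1] and Koma and Nachtergaele [KN] later found all ground states of the ferromagnetic XXZ chain, the latter for every spin and including the isotropic point. For the XXZ model with the boundary fields of [ASW, GW] on $\mathbb Z^d$, $d\ge2$, the pure zero-energy states are product states. This is due to Koma and Nachtergaele and to Matsui [Ma2]; see the review [MN]. All these results concern particular homogeneous models with a conserved magnetization. For general spin-1/2 pair interactions, the finite volume ground spaces are known [Bra, BOE, JWZ], and so are the gaps of the translation invariant chains [BG]. Recent work treats ferromagnetic ground spaces by algebraic geometry [LM], and frustration-free states by hereditary subalgebras [PPS].

We solve the infinite volume problem for the following class, assuming no symmetry. Let $X$ be a countably infinite connected graph. Each site carries a spin $s_x\geq1/2$, with Hilbert space $\mathrm{Sym}^{2s_x}\mathbb C^2$, and a matrix $T_x\in SL(2,\mathbb C)$. A **deformed ferromagnet** is any family of operators $h_{xy}\ge0$, one for each edge, with

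$$\ker h_{xy}=\operatorname{span}\{(T_xv)^{\otimes2s_x}\otimes(T_yv)^{\otimes2s_y}:v\in\mathbb C^2\}.\tag{1.1}$$

The Heisenberg model has $T_x=1$. The chain of [GW] has $T_x=\operatorname{diag}(q^{x/2},q^{-x/2})$. For spin 1/2, the class contains every pair interaction with an entangled excited vector on each edge, apart from cases with at most two ground states (Section 5.5).

Let $\mathcal A$ be the quasi-local algebra, and let $\mathcal Z$ be the set of states with $\omega(h_{xy})=0$ on all edges. We represent points $z$ of $S^2=\mathbb{CP}^1$ by unit vectors. The normalized vectors $(T_xz)^{\otimes 2s_x}$ define a product state $\omega_z\in\mathcal Z$. Put

$$\Sigma=\sum_x\frac{2s_x}{\|T_x\|^{4}},\qquad E=\Big\{z\in S^2:\ \sum_x\frac{2s_x}{\|T_x\|^{2}\,\|T_xz\|^{2}}<\infty\Big\}.\tag{1.2}$$

Suppose that $\Sigma<\infty$. Let $\zeta_x\in S^2$ be the direction most contracted by $T_x$, and let $u_x$ be a unit vector along the longest axis of the image of the unit ball. We use three further objects:

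- The **limit set** $L\subset S^2$ is the set of subsequential limits of the sequence $(\zeta_x)$.
- $\pi$ is the irreducible representation of $\mathcal A$ on the infinite tensor product $\mathcal H_\pi$ with reference vectors $u_x^{\otimes2s_x}$.
- $\mathcal G_\pi\subset\mathcal H_\pi$ is the common kernel of the operators $\pi(h_{xy})$.

If $\Sigma=\infty$, then $E$ is empty, and we set $L=S^2$ and $\mathcal G_\pi=\{0\}$.

**Theorem 1.** *The zero-energy states of a deformed ferromagnet are exactly the states*

$$\omega(A)=\operatorname{tr}\big(\rho\,\pi(A)\big)+\int_{S^2\setminus E}\omega_z(A)\,\mu(dz),\tag{1.3}$$

*where $\rho\ge0$ is a trace class operator supported by $\mathcal G_\pi$, and $\mu$ is a positive Borel measure with $\operatorname{tr}\rho+\mu(S^2\setminus E)=1$. The pair $(\rho,\mu)$ is unique. For $z\in E$, the state $\omega_z$ is given by a vector in $\mathcal G_\pi$. Moreover $E\supset S^2\setminus L$, and $\dim\mathcal G_\pi=\infty$ whenever $L\ne S^2$.*

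**Theorem 2.** *The following are equivalent:*

*(a) The inductive system has the product property.*

*(b) With its weak\* topology, $\mathcal Z$ is affinely homeomorphic to the state space of a unital C\*-algebra.*

*(c) $L\cap E=\emptyset$, or $\dim\mathcal G_\pi=1$.*

*If $L\cap E=\emptyset$, there is an exact sequence of C\*-algebras*

$$0\longrightarrow\mathcal K(\mathcal G_\pi)\longrightarrow\mathcal B_\infty\longrightarrow C(L)\longrightarrow0,\tag{1.4}$$

*where $\mathcal K$ denotes the compact operators. In the remaining case of (c), $\mathcal B_\infty\cong C(S^2)$.*

The descriptions of $\mathcal Z$ and $\mathcal B_\infty$ quoted above are special cases. Condition (c) fails for the spin-1/2 chain whose nearest neighbour interaction is the projection onto

$$3^{-1/2}\big(|{+-}\rangle-|{-+}\rangle+|{--}\rangle\big).\tag{1.5}$$

So the product property is false in general, even for translation invariant chains.

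Zero-energy states depend on boundary terms, and one might suspect that this failure does too. The next result shows that it does not. Here a *ground state* is a state with $\omega(A^*[H,A])\ge0$ for all local $A$.

**Theorem 3.** *Consider a translation invariant deformed ferromagnet on $\mathbb Z$, of any spin, with $T_x=t^x$. If the eigenvalues of $t$ have modulus one, then every ground state has zero energy. If $t$ is diagonalizable, the ground states are the mixtures of the $\omega_z$. Otherwise they are the density matrices on an infinite dimensional Hilbert space, and they do not form the state space of any C\*-algebra.*

For spin 1/2 these are precisely the gapless chains of [BG]. The case $t=1$ contains the isotropic part of [KN]. Beyond Theorem 3, we make no claim about ground states of non-zero energy. We also do not compute $\dim\mathcal G_\pi$ when $\Sigma<\infty$ and $L=S^2$.

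The proofs use several existing ideas. Conditioning on successive measurements comes from information theoretic proofs of de Finetti theorems [BH]. The alternative for $\Sigma$ has a classical counterpart for the exclusion process [Jun]. The main step towards Theorem 2 is a non-commutative Newton inequality. It is a finite dimensional, projective relative of the known fact that products of reproducing kernels preserve hyponormality (see [Sal] and the remarks in [GK]). We use it in the spirit of [BS], to obtain an estimate on overlapping ground state projections of the kind introduced in [FNW].

Section 2 collects the finite volume facts and recalls the inductive limit. Theorem 1 is proved in Section 3, and Theorem 2 in Section 4. Section 5 contains the examples and the proof of Theorem 3.

## 2. Deformed ferromagnets

### 2.1. The finite system

Regard the spin at $x$ as the symmetric subspace of $2s_x$ qubits, each carrying the matrix $T_x$. For a finite set $F$ of qubits, put

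$$\psi_F(z)=\bigotimes_{x\in F}\frac{T_xz}{\|T_xz\|},\qquad \mathcal G_F=\Big(\bigotimes_{x\in F}T_x\Big)\mathrm{Sym}^{|F|}\mathbb C^2=\operatorname{span}_z\psi_F(z).\tag{2.1}$$

Let $g_F$ be the projection onto $\mathcal G_F$, with $g_\emptyset=1$. Then $\dim\mathcal G_F=|F|+1$, and $g_F\le g_M$ for $M\subset F$. The following lemma is well known.

**Lemma 4.** *The common kernel of the $h_{xy}$ in a finite connected subgraph is $\mathcal G_F$, where $F$ is the set of its qubits.*

*Proof.* Apply $\bigotimes T_x^{-1}$. Then (1.1) becomes invariance under all permutations of the qubits of two adjacent sites. These permutations generate the symmetric group of $F$. ∎

Hence $\mathcal Z$ is identified with the set of states of the qubit system that satisfy $\omega(g_F)=1$ for all $F$. The ground state spaces and their inclusions are the same in both pictures.

Until the end of Section 4, $X$ therefore denotes the set of qubits. The graph plays no further role, and the factors $2s_x$ in (1.2) disappear. Removing finitely many qubits does not change $E$, $L$ or the finiteness of $\Sigma$.

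### 2.2. Two sites

Put $\varepsilon_x=\|T_x\|^{-2}$, so that $\Sigma=\sum_x\varepsilon_x^2$. Choose orthonormal bases $(\eta_x,\zeta_x)$ and $(u_x,u_x')$ with

$$T_x\eta_x=\varepsilon_x^{-1/2}u_x,\qquad T_x\zeta_x=\varepsilon_x^{1/2}u_x'.\tag{2.2}$$

Let $n_x$ be the projection onto $u_x'$ at $x$. We call $x$ *excited* when $n_x=1$. From (2.2),

$$0\le\frac{\varepsilon_x}{\|T_xz\|^2}-\omega_z(n_x)\le\varepsilon_x^2,\qquad|\langle\eta_x,z\rangle|\le\frac{\|T_xz\|}{\|T_x\|}.\tag{2.3}$$

The number $|\langle\eta_x,z\rangle|$ is the chordal distance between $z$ and $\zeta_x$. So if $\Sigma<\infty$, then $E=\{z:\sum_x\omega_z(n_x)<\infty\}$, and $E\supset S^2\setminus L$.

Let $Q_y(z)$ be the projection at $y$ onto the orthogonal complement of $T_yz$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Lemma 5.** *Let $x\ne y$.*

*(1) $\|Q_y(\zeta_x)\,n_x\,g_{\{x,y\}}\|\le\varepsilon_x/\varepsilon_y$.*

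*(2) Let $\rho$ be a density matrix supported by $\mathcal G_{\{x,y\}}$, with marginals $\rho_y,\rho_x$, and let $\lambda$ be the smaller eigenvalue of $\rho_y$. Then $\|\rho-\rho_y\otimes\rho_x\|_2\ge\frac12\varepsilon_x\varepsilon_y\lambda$.*

*Proof.* (1) On the vectors $T_yv\otimes T_xv$, and hence on $\mathcal G_{\{x,y\}}$, we have

$$\langle\eta_x|T_y^{-1}\otimes\langle u_x'|=\varepsilon_x\,\langle\zeta_x|T_y^{-1}\otimes\langle u_x| .$$

The functional $\langle\eta_x|T_y^{-1}$ vanishes on $T_y\zeta_x$ and has norm at least $\varepsilon_y^{1/2}$. The functional $\langle\zeta_x|T_y^{-1}$ has norm at most $\varepsilon_y^{-1/2}$. This gives (1).

(2) The complement of $\mathcal G_{\{x,y\}}$ is spanned by a unit vector $\xi$, proportional to the image of the singlet under $(T_y^*)^{-1}\otimes(T_x^*)^{-1}$. The ratio of its Schmidt coefficients is at least $\varepsilon_x\varepsilon_y$, so the smaller one is at least $\varepsilon_x\varepsilon_y/\sqrt2$. Since $\rho\xi=0$,

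$$\|\rho-\rho_y\otimes\rho_x\|_2\ge\|(\rho_y\otimes\rho_x)\xi\|\ge\lambda\|(1\otimes\rho_x)\xi\|\ge\lambda\,\frac{\varepsilon_x\varepsilon_y}{\sqrt2}\,\|\rho_x\|_2 .$$

Finally, $\|\rho_x\|_2\ge1/\sqrt2$. ∎

### 2.3. Zero-energy observables

We recall what we need from Section 2 of [GW]. A *basic net* is a net $F\mapsto g_FAg_F$ with $A$ local. A net of operators $B_F$ on $\mathcal G_F$ is *$j$-convergent* if basic nets approximate it arbitrarily well in the seminorm $\limsup_F\|\cdot\|$. The space $\mathcal B_\infty$ consists of the $j$-convergent nets modulo null nets.

The map sending $A$ to the class of $g_FAg_F$ extends to a surjection $r:\mathcal A\to\mathcal B_\infty$. Its adjoint is an affine homeomorphism from the state space of $\mathcal B_\infty$ onto $\mathcal Z$ [GW, Lemma 2 and Theorem 3].

The *product property* says that products of $j$-convergent nets are $j$-convergent. It makes $\mathcal B_\infty$ a C\*-algebra, so (a) implies (b) in Theorem 2. It has a further consequence [GW, Proposition 5]. In any representation $\pi$, with $g_\pi$ the strong limit of the $\pi(g_F)$, the formula

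$$j_\pi(r(A))=g_\pi\,\pi(A)\,g_\pi\tag{2.4}$$

defines a \*-homomorphism.

The nets may be indexed by any cofinal family of regions. Our proof of (a) is uniform in the region, and (b) does not refer to regions.

## 3. The zero-energy states

### 3.1. The divergent case

**Proposition 6.** *If $\Sigma=\infty$, every $\omega\in\mathcal Z$ equals $\int\omega_z\,\mu(dz)$ for a unique probability measure $\mu$ on $S^2$.*

*Proof.* Fix a finite set $F$ and $y\in F$, and enumerate the other qubits as $x_1,x_2,\dots$. On each of these, perform the measurement with the six effects $\Pi_j=(1\pm\sigma^\alpha)/6$, where the $\sigma^\alpha$ are the Pauli matrices. These effects span the $2\times2$ matrices. So there is $c>0$ such that every two-qubit operator $\delta$ satisfies

$$\sum_j\big\|\operatorname{tr}_2\big(\delta\,(1\otimes\Pi_j)\big)\big\|_2^2\ge c\,\|\delta\|_2^2 .$$

Let $R_k$ be the density matrix of $F$ conditioned on the first $k$ outcomes. Let $r_k$ be its marginal at $y$, and $\lambda_k$ the smaller eigenvalue of $r_k$. Both $R_k$ and $r_k$ are bounded martingales. Conditioning leaves the unmeasured qubits in a zero-energy state.

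Let $\rho$ be the conditional state of $y$ and $x=x_{k+1}$, and put $\delta=\rho-\rho_y\otimes\rho_x$. If the next outcome $j$ has conditional probability $p_j$, then on that outcome

$$p_j\,(r_{k+1}-r_k)=\operatorname{tr}_2\big(\delta\,(1\otimes\Pi_j)\big).$$

The right side vanishes when $p_j=0$. Since $p_j\le1$, Lemma 5(2) gives

$$\mathbb E\,\|r_{k+1}-r_k\|_2^2\ge\frac c4\,\varepsilon_y^2\,\varepsilon_{x_{k+1}}^2\,\mathbb E\,\lambda_k^2 .\tag{3.1}$$

Martingale increments are orthogonal, so the left sides have sum at most $1$. The $R_k$ converge almost surely to a limit $R_\infty$. Because $\Sigma=\infty$, (3.1) forces $\lim\lambda_k=0$ almost surely.

Thus $R_\infty$ is supported by $\mathcal G_F$ and has a pure marginal at $y$, along $T_yZ$ for a random point $Z\in S^2$. A symmetric tensor with one factor $Z$ is a multiple of a power of $Z$. Hence $R_\infty$ is the projection onto $\psi_F(Z)$.

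Taking expectations shows that $\omega$ agrees on $F$ with a mixture of the $\omega_z$. The probability measures with this property form a non-empty weak\*-compact set, which decreases as $F$ grows. Any $\mu$ in the intersection represents $\omega$.

For uniqueness, let $\mu$ be any representing measure. Generate the outcomes by first drawing $z$ from $\mu$ and then measuring in $\omega_z$. Then $\lim r_k$ is the conditional expectation, given all outcomes, of the projection onto $T_yz$. It is pure, so $z=Z$ almost surely. Therefore $\mu$ is the law of $Z$, which depends only on $\omega$. ∎

### 3.2. Representation in an infinite tensor product

Now let $\Sigma<\infty$. In any representation, and for finite $M$, let $P_M=\prod_{x\notin M}(1-n_x)$, defined as a strong limit. In $\pi$ these projections have finite rank and increase to $1$.

**Proposition 7.** *If $\Sigma<\infty$, every $\omega\in\mathcal Z$ has a unique decomposition (1.3).*

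*Proof.* In the GNS representation of $\omega$, with cyclic vector $\Omega$, put $P=\lim_MP_M$. This is the spectral projection for the event that finitely many qubits are excited. It commutes with all local observables. Hence $\omega=\omega'+\omega''$, where the two parts belong to $P\Omega$ and $(1-P)\Omega$. Both vanish on every $1-g_F$.

The functional given by $P_M\Omega$ is the product of a functional on $M$ with the states $u_x$, $x\notin M$. So it is normal in $\pi$, and so is its norm limit $\omega'$. The density of $\omega'$ is supported by $\mathcal G_\pi$.

Let $\nu$ be the joint distribution of the $n_x$ under $\omega''$. It is carried by configurations $n\in\{0,1\}^X$ with infinitely many excited qubits. Fix a non-empty finite set $F$. By the Radon–Nikodym theorem there are density matrices $R(n)$ on $F$ such that

$$\omega''(Af)=\int\operatorname{tr}\big(R(n)A\big)\,f(n)\,\nu(dn)$$

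for all $A$ localized in $F$ and all continuous functions $f$ of $(n_x)_{x\notin F}$. For $y\in F$, Lemma 5(1) gives

$$\int\sum_{x\notin F}n_x\operatorname{tr}\big(R(n)\,Q_y(\zeta_x)\big)\,\nu(dn)\le\varepsilon_y^{-2}\,\Sigma<\infty .\tag{3.2}$$

So for almost every $n$, the traces in (3.2) tend to zero along the excited qubits.

Let $z$ be an accumulation point of the $\zeta_x$ along those qubits. Then $\operatorname{tr}(R(n)Q_y(z))=0$ for all $y\in F$, which means that $R(n)$ is the projection onto $\psi_F(z)$. This determines $z$. Hence the $\zeta_x$ converge along the excited qubits to a point $Z(n)$, which does not depend on $F$. If $\mu$ is the image of $\nu$ under $Z$, we obtain $\omega''=\int\omega_z\,\mu(dz)$.

Under $\omega_z$ the $n_x$ are independent. By the Borel–Cantelli lemmas, the number of excited qubits is almost surely finite if $z\in E$, and almost surely infinite if $z\notin E$. It follows that $\mu(E)=0$, which proves (1.3).

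For uniqueness, apply the construction to $\omega_z$ with $z\notin E$. Its one-site marginals are pure, so $Z=z$ almost surely. Consequently, in any decomposition (1.3) the first term is $\omega'$, and $\mu$ is the image of $\nu$ under $Z$. ∎

*Proof of Theorem 1.* Every state (1.3) has zero energy. Propositions 6 and 7 give the converse and the uniqueness.

For $z\in E$, the proof of Proposition 7 shows that the pure state $\omega_z$ is normal in $\pi$. It is therefore given by a unit vector $\Omega_z\in\mathcal G_\pi$. Each $\Omega_z$ has $\psi_F(z)$ as a tensor factor, and any $|F|+1$ of the vectors $\psi_F(z)$ are linearly independent. So the $\Omega_z$ are linearly independent. If $L\ne S^2$, then $E$ contains the non-empty open set $S^2\setminus L$, and $\dim\mathcal G_\pi=\infty$. ∎

### 3.3. States on the limit set

Call $z$ **rigid** if every zero-energy vector in the GNS space of $\omega_z$ is a multiple of the cyclic vector. A point of $E$ is rigid exactly when $\dim\mathcal G_\pi=1$.

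**Lemma 8.** *Every $z\notin E$ is rigid.*

*Proof.* Suppose that $\Omega,\Phi$ are orthonormal zero-energy vectors in the irreducible GNS space of $\omega_z$. The vectors $\Omega$, $\Phi$ and $(\Omega\pm\Phi)/\sqrt2$ give four different pure zero-energy states. If $\Sigma<\infty$, none of them is normal in $\pi$, because $\omega_z$ is not. By Theorem 1, each therefore equals $\omega_w$ for some $w\notin E$. The first two states have the same sum as the last two, which contradicts the uniqueness of $\mu$. ∎

The next lemma says that weight escaping from $\mathcal H_\pi$ can only go to the limit set. We omit the symbol $\pi$ when no confusion is possible.

**Lemma 9.** *Let $\Sigma<\infty$, and let $\varphi_k\to0$ weakly in $\mathcal H_\pi$, with $\limsup\|\varphi_k\|\le1$. Suppose that for each $y$, and all sufficiently large $k$,*

$$\|Q_y(\zeta_x)\,n_x\,\varphi_k\|\le2\varepsilon_x/\varepsilon_y\qquad\text{for all }x\ne y.\tag{3.3}$$

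*Then $\limsup_k|\langle\varphi_k,A\varphi_k\rangle|\le\max_{z\in L}|\omega_z(A)|$ for all $A\in\mathcal A$.*

*Proof.* We may assume that $\|A\|\le1$ and that $A$ is localized in a finite set $I$. Take a finite set $M\supset I$ and enumerate its complement. Let $p_x$ be the projection onto configurations in which $x$ is the first excited qubit outside $M$. These projections are orthogonal, commute with $A$, and have sum $1-P_M$. Since $P_M$ has finite rank, $P_M\varphi_k\to0$.

Let $R_x$ be the projection onto $\psi_I(\zeta_x)$. Then

$$1-R_x\le\sum_{y\in I}Q_y(\zeta_x),\qquad R_xAR_x=\omega_{\zeta_x}(A)\,R_x .\tag{3.4}$$

Put $C_I^2=\sum_{y\in I}\varepsilon_y^{-2}$. For large $k$, (3.3) gives $\|(1-R_x)p_x\varphi_k\|\le2C_I\varepsilon_x$. Hence

$$\big|\langle p_x\varphi_k,(A-\omega_{\zeta_x}(A))\,p_x\varphi_k\rangle\big|\le8C_I\,\varepsilon_x\,\|p_x\varphi_k\| .$$

Summing over $x\notin M$ and using the Schwarz inequality, we get

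$$\limsup_k|\langle\varphi_k,A\varphi_k\rangle|\le\sup_{x\notin M}|\omega_{\zeta_x}(A)|+8C_I\Big(\sum_{x\notin M}\varepsilon_x^2\Big)^{1/2}.$$

Now let $M$ increase to $X$. ∎

## 4. The inductive limit

### 4.1. A Newton inequality

The matrices $T_x$ need not commute, so there is no common eigenbasis in which to estimate the $g_F$. The following inequality replaces such estimates. We write $\operatorname{tr}_I$ for the unnormalized partial trace.

**Proposition 10.** *For disjoint finite sets $I$ and $F$, we have $\operatorname{tr}_Ig_{I\cup F}\ge g_F$.*

*Proof.* By iteration it suffices to treat $I=\{y\}$. Let $\mathcal P_n$ be the space of binary forms of degree $n=|F|$, with $\mathcal P_{-1}=\{0\}$. To a vector $\varphi$ on $F$ assign the form

$$\hat\varphi(v)=\Big\langle\bigotimes_{x\in F}T_x\bar v,\ \varphi\Big\rangle .$$

This linear map has kernel $\mathcal G_F^\perp$. It identifies $\mathcal G_F$ with $\mathcal P_n$, and so gives $\mathcal P_n$ a Hilbert norm $\|\cdot\|_F$. It turns tensor products into products of forms.

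An orthonormal basis $e_1,e_2$ at $y$ gives linearly independent linear forms $a_1,a_2$. The map $\varphi\mapsto g_{F\cup y}(\varphi\otimes e_i)$ is multiplication by $a_i$. Both operators in the proposition are supported by $\mathcal G_F$, so the claim is

$$\|a_1p\|_{F\cup y}^2+\|a_2p\|_{F\cup y}^2\ge\|p\|_F^2\qquad(p\in\mathcal P_n).\tag{4.1}$$

We prove it together with the auxiliary inequality

$$\|a_1p_1+a_2p_2\|_F^2\le\sum_{i,j}\|a_ip_j\|_F^2\qquad(p_1,p_2\in\mathcal P_{n-1}).\tag{4.2}$$

*Inequality (4.2) does not depend on the basis $a_1,a_2$.* Its right side minus its left side equals

$$\sum_{i,j}\langle a_iq_j,a_jq_i\rangle_F,\qquad(q_1,q_2)=(p_2,-p_1).$$

Substituting $a_i=\sum_kS_{ik}a_k'$ with $S$ invertible gives the same expression in $a_k'$ and $q_k'=\sum_i\overline{S_{ik}}\,q_i$.

*Inequality (4.2) for $F$ implies (4.1).* Let $W$ be the orthogonal complement of $\mathcal G_{F\cup y}$ in $\mathcal G_F\otimes\mathbb C^2$. It is the kernel of $p_1\otimes e_1+p_2\otimes e_2\mapsto a_1p_1+a_2p_2$. So it consists of the vectors $a_2q\otimes e_1-a_1q\otimes e_2$ with $q\in\mathcal P_{n-1}$. If $n\geq1$, the projection $P_W$ therefore satisfies

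$$\sum_i\|P_W(p\otimes e_i)\|^2=\sup_{(q_1,q_2)\ne0}\frac{|\langle a_1q_1+a_2q_2,\,p\rangle_F|^2}{\sum_{i,j}\|a_iq_j\|_F^2}\le\|p\|_F^2 .$$

For $n=0$ the left side is zero. Subtracting this bound from $\sum_i\|p\otimes e_i\|^2=2\|p\|_F^2$ gives (4.1).

*Inequality (4.1) implies (4.2) for $F\cup y$.* Since $g_{F\cup y}$ is a contraction, for $p_1,p_2\in\mathcal P_n$ we have

$$\|a_1p_1+a_2p_2\|_{F\cup y}^2\le\|p_1\|_F^2+\|p_2\|_F^2\le\sum_{i,j}\|a_ip_j\|_{F\cup y}^2 .$$

Inequality (4.2) is trivial for $F=\emptyset$. Induction on $|F|$ completes the proof. ∎

For diagonal $T_x$, (4.2) reduces to the log-concavity of the elementary symmetric functions, the weak form of Newton's inequalities.

### 4.2. The product property

**Proposition 11.** *Suppose that every point of $L$ is rigid. Then for each finite set $I$,*

$$\lim_{M}\ \sup_{F\supset M}\ \|g_{I\cup M}\,g_F-g_{I\cup F}\|=0,\tag{4.3}$$

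*where $M$ and $F$ run over the finite subsets of $X'=X\setminus I$. The inductive system has the product property.*

*Proof.* Put $D_M=\operatorname{tr}_Ig_{I\cup M}-g_M$. This is positive by Proposition 10. For $F\supset M$, the operator

$$Y=g_F\,g_{I\cup M}\,g_F-g_{I\cup F}$$

is positive, and $\|Y\|$ is the square of the norm in (4.3). Its partial trace is

$$\operatorname{tr}_IY=g_FD_Mg_F-D_F\ge0 .\tag{4.4}$$

A positive block matrix with $m$ diagonal blocks is at most $m$ times its block diagonal part. Hence $\|Y\|\le2^{|I|}\|\operatorname{tr}_IY\|$, and it suffices to show that the operator (4.4) becomes uniformly small.

We first evaluate $D_M$ in product states. We have

$$\omega_z(D_M)=\sum_e\big\|g_{I\cup M}\big(e\otimes\psi_M(z)\big)\big\|^2,$$

where $e$ runs over an orthonormal basis of $\psi_I(z)^\perp$. This is continuous in $z$ and decreasing in $M$. For rigid $z$ it tends to zero. By Dini's theorem,

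$$\delta_M:=\max_{z\in L}\omega_z(D_M)\longrightarrow0 .\tag{4.5}$$

Suppose that (4.3) fails. Then there are $\kappa>0$, sets $M_k\subset F_k$ with $M_k$ increasing to $X'$, and unit vectors $\chi_k\in\mathcal G_{F_k}$ such that $\langle\chi_k,(D_{M_k}-D_{F_k})\chi_k\rangle\ge\kappa$. By (4.4), $g_{M_k}D_Mg_{M_k}\ge D_{M_k}$ whenever $M\subset M_k$. So for every fixed $M$,

$$\liminf_k\ \langle\chi_k,(D_M-D_{F_k})\chi_k\rangle\ge\kappa .\tag{4.6}$$

*Case $\Sigma=\infty$.* Any limit point of the states given by $\chi_k$ is a zero-energy state on $X'$. By Proposition 6 it is a mixture of the $\omega_z$. Since $D_{F_k}\ge0$ and $L=S^2$, (4.6) gives $\kappa\le\delta_M$ for all $M$. This contradicts (4.5).

*Case $\Sigma<\infty$.* Tensor $\chi_k$ with the vectors $u_x$, $x\in X'\setminus F_k$, to obtain a vector in the infinite tensor product over $X'$. After passing to a subsequence, $\chi_k$ converges weakly to a vector $\chi$, which has zero energy.

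Put $\varphi_k=\chi_k-\chi$. Then $\|\varphi_k\|^2\to1-\|\chi\|^2$. Condition (3.3) holds as soon as $y\in F_k$, by Lemma 5(1) and because $n_x\chi_k=0$ for $x\notin F_k$. Lemma 9, applied to $X'$, yields

$$\limsup_k\langle\chi_k,D_M\chi_k\rangle\le\langle\chi,D_M\chi\rangle+\delta_M .$$

The nets $g_{I\cup F}$ and $g_F$ are decreasing, so $D_F$ converges strongly to an operator $D_\infty$. Positivity of $D_{F_k}$ gives

$$\langle\chi_k,D_{F_k}\chi_k\rangle\ge2\operatorname{Re}\langle\chi_k,D_{F_k}\chi\rangle-\langle\chi,D_{F_k}\chi\rangle\longrightarrow\langle\chi,D_\infty\chi\rangle .$$

With (4.6) we obtain $\kappa\le\langle\chi,(D_M-D_\infty)\chi\rangle+\delta_M$. The right side tends to zero as $M$ increases. This contradiction proves (4.3).

Finally, let $A$ and $B$ be localized in $I$, and write $g=g_{I\cup F}$. Since $Bg=g_FBg$,

$$\|gAg\,gBg-g\,(Ag_{I\cup M}B)\,g\|\le\|A\|\,\|B\|\,\|g_{I\cup M}\,g_F-g\| .$$

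The operator $Ag_{I\cup M}B$ is local. So by (4.3), a product of basic nets is approximated by basic nets, and is $j$-convergent. The same follows for arbitrary $j$-convergent nets by approximation. ∎

By Lemma 8 and the remark before it, condition (c) of Theorem 2 makes every point of $L$ rigid. Thus (c) implies (a).

### 4.3. The limit algebra

**Proposition 12.** *Under condition (c), $\mathcal B_\infty$ has the form stated in Theorem 2.*

*Proof.* Each $z\in L$ is rigid, so (2.4) in the GNS representation of $\omega_z$ is a character of $\mathcal B_\infty$. Hence

$$\sigma(r(A))(z)=\omega_z(A)$$

defines a unital \*-homomorphism $\sigma:\mathcal B_\infty\to C(L)$. One-site observables separate the points of $L$, so $\sigma$ is onto by the Stone–Weierstrass theorem.

If $\mathcal G_\pi=\{0\}$, then $E=\emptyset$ and $L=S^2$. If $\dim\mathcal G_\pi=1$ and $L\cap E\ne\emptyset$, then $E$ is a single point, and again $L=S^2$. In both cases, Theorem 1 shows that every zero-energy state is a mixture of the $\omega_z$. So $\sigma$ is injective, and $\mathcal B_\infty\cong C(S^2)$.

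It remains to treat $\mathcal G_\pi\ne\{0\}$ and $L\cap E=\emptyset$. By Theorem 1, an element annihilated by both $\sigma$ and $j_\pi$ vanishes in all states. So $j_\pi$ is injective on $\ker\sigma$. Lemma 5(1) shows that Lemma 9 applies to every weakly null sequence of unit vectors in $\mathcal G_\pi$. Therefore $j_\pi(\ker\sigma)$ consists of compact operators.

The ideal $\ker\sigma$ is not zero. Otherwise a vector state from $\mathcal G_\pi$ would be a mixture of the $\omega_z$ with $z\in L$, contradicting the uniqueness in Theorem 1.

The representation $j_\pi$ is irreducible, because $\pi(\mathcal A)$ is weakly dense in the bounded operators on $\mathcal H_\pi$. Hence the non-zero ideal $j_\pi(\ker\sigma)$ also acts irreducibly. An irreducible C\*-algebra of compact operators contains all of them. This proves (1.4). ∎

### 4.4. Failure of the product property

**Proposition 13.** *If $L\cap E\neq\emptyset$ and $\dim\mathcal G_\pi\ge2$, then $\mathcal Z$ is not affinely homeomorphic to the state space of a unital C\*-algebra.*

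*Proof.* Let $p=\inf_Fg_F$ in the bidual $\mathcal A^{**}$. Then $\mathcal Z$ is the normal state space of the von Neumann algebra $\mathcal N=p\mathcal A^{**}p$. The self-adjoint part of $\mathcal N$ is the space of bounded real affine functions on $\mathcal Z$.

Suppose that $\mathcal Z$ is affinely homeomorphic to the state space of a C\*-algebra $\mathcal C$. This gives a unital order isomorphism from $\mathcal N$ to $\mathcal C^{**}$, which carries the continuous affine functions onto $\mathcal C$. By Kadison's theorem [Kad], such an isomorphism preserves squares of self-adjoint elements. So for every self-adjoint $A\in\mathcal A$, the function given by $(pAp)^2$,

$$f_A(\omega)=\inf_F\ \omega(Ag_FA),$$

would be continuous on $\mathcal Z$. We show that it is not.

Let $z\in L\cap E$. There is a non-zero vector in $\mathcal G_\pi$ orthogonal to $\Omega_z$, and $\Omega_z$ is cyclic. So there is a self-adjoint $A$, localized in a finite set $I$, with $\omega_z(A)=0$ and $g_\pi A\Omega_z\ne0$. Then $f_A(\omega_z)>0$.

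Choose distinct qubits $x\notin I$ along which $\zeta_x\to z$. The vector $\Psi=\psi_{I\cup x}(\zeta_x)$ satisfies $n_x\Psi=\Psi$. With $R_x$ as in (3.4),

$$A\Psi=\omega_{\zeta_x}(A)\,\Psi+(1-R_x)\,n_x\,A\Psi .$$

By (3.4) and Lemma 5(1), $\|g_{I\cup x}(1-R_x)n_x\|\le C_I\varepsilon_x$. Hence

$$f_A(\omega_{\zeta_x})^{1/2}\le\|g_{I\cup x}A\Psi\|\le|\omega_{\zeta_x}(A)|+C_I\,\varepsilon_x\,\|A\|\longrightarrow0 .$$

Since $\omega_{\zeta_x}\to\omega_z$ in the weak\* topology, $f_A$ is discontinuous. ∎

If $E\ne\emptyset$, then $\mathcal G_\pi\ne\{0\}$. So Proposition 13 shows that (b) implies (c), and Theorem 2 is proved.

## 5. Examples

From now on, $x$ again denotes a site of the graph.

### 5.1. The XXZ ferromagnet

Let $0<q<1$, and let $\ell:X\to\mathbb Z$ change by one along every edge. The matrices $T_x=\operatorname{diag}(q^{\ell(x)/2},q^{-\ell(x)/2})$ give the XXZ ferromagnet with kink boundary fields [ASW]. Here

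$$\Sigma=\sum_x2s_x\,q^{2|\ell(x)|}.$$

If $\Sigma<\infty$, then $L$ consists of one or both poles. At a pole in $L$, infinitely many terms of the series defining $E$ equal $2s_x$. So $L\cap E=\emptyset$, and the product property always holds. For constant spin we obtain:

- On $\mathbb Z$, $\mathcal B_\infty$ is an extension of $\mathbb C^2$ by $\mathcal K$. For spin 1/2 this is the result of [GW].
- On $\mathbb Z^d$, $d\ge2$, with $\ell(x)=\sum_ix_i$, we have $\mathcal B_\infty\cong C(S^2)$. This recovers the classification reported in [MN].
- On the orthant $\mathbb N^d$, with the same $\ell$, we have $\mathcal B_\infty\cong\mathcal K+\mathbb C1$.
- On the rooted tree with $k$ children per vertex, with $\ell$ the depth, the algebra is $C(S^2)$ for $kq^2\ge1$ and $\mathcal K+\mathbb C1$ for $kq^2<1$.

### 5.2. Translation invariant interactions

On $\mathbb Z^d$, translation invariance of the kernels (1.1) means that $T_{x+e_j}T_x^{-1}=\pm t_j$ does not depend on $x$. Replacing every $T_x$ by $T_xT_0^{-1}$ leaves (1.1) unchanged. We may thus assume that $x\mapsto\pm T_x$ is a homomorphism into $PSL(2,\mathbb C)$.

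**Corollary 14.** *Exactly one of the following cases occurs.*

| Homomorphism | $\Sigma$ | $\mathcal B_\infty$ |
|---|---|---|
| not injective, or with non-discrete image (always so for $d\ge3$) | infinite | $C(S^2)$ |
| $d=1$, eigenvalues of $t_1$ not of modulus one | finite | extension of $\mathbb C^2$ by $\mathcal K$ |
| $d=2$, onto a rank two lattice of parabolic elements | finite | $\mathcal K+\mathbb C1$ |
| $d=1$, $t_1$ parabolic | finite | not a C\*-algebra |

*In the last case $E=S^2$, and $\mathcal Z$ is the set of density matrices on the infinite dimensional space $\mathcal G_\pi$.*

*Proof.* In the first case infinitely many $T_x$ lie in a bounded set, so $\Sigma=\infty$. The other three rows list the discrete subgroups of $PSL(2,\mathbb C)$ isomorphic to $\mathbb Z^d$ [Bea].

In the second case $\|T_x\|$ grows exponentially. For one eigenvector $z$ of $t_1$, the product $\|T_x\|\,\|T_xz\|$ stays bounded as $x\to+\infty$. For the other, it stays bounded as $x\to-\infty$. By (2.3), $L$ consists of these two points, and by (1.2) neither is in $E$.

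In the parabolic cases, $\|T_x\|$ is comparable to $1+|x|$, so $\Sigma<\infty$ for $d\le2$. The common eigenvector $z_0$ has $\|T_xz_0\|=1$, so $L=\{z_0\}$ by (2.3). The point $z_0$ lies in $E$ exactly when $\sum_x(1+|x|)^{-2}<\infty$, that is, when $d=1$. Theorems 1 and 2 now give the claims. ∎

The interaction (1.5) belongs to the last row, with $t_1=\begin{pmatrix}1&1\\0&1\end{pmatrix}$.

### 5.3. All ground states of the chain

*Proof of Theorem 3.* Let $\omega$ be a ground state, and put $H_{ab}=\sum_{a\le x<b}h_{x,x+1}$. By [BR, Theorem 6.2.52], $\omega$ minimizes the expectation of $H_{ab}$ among all states that agree with it outside the open interval $(a,b)$.

Replacing the state on $(a,b)$ by some $\omega_z$ shows that $\omega(H_{ab})\le2\|h\|$. The total energy is therefore finite. In particular, every limit of translates of $\omega$ towards $\pm\infty$ has zero energy.

It suffices to find arbitrarily negative $a$ and arbitrarily large $b$ for which some competing state has arbitrarily small energy. Indeed, $\omega(H_{ab})$ increases with the interval, so it must then vanish.

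*Suppose that $t$ is not diagonalizable.* Let $z_0$ be its eigenvector, and let $Q_x$ be the projection at site $x$ onto the complement of $z_0^{\otimes2s}$. By Corollary 14, all zero-energy states are normal in $\pi$, including $\omega_{z_0}$. So they all agree asymptotically on distant sites, and $\omega_{z_0}$ is the only translation invariant one.

The Cesàro means of the left translates of $\omega$ therefore converge to $\omega_{z_0}$, and so do those of the right translates. Hence we can choose $a$ and $b$ with $\omega(Q_a)$ and $\omega(Q_b)$ arbitrarily small. Filling $(a,b)$ with $\omega_{z_0}$ gives a competitor of energy at most $\|h\|\,(\omega(Q_a)+\omega(Q_b))$.

*Suppose that $t$ is diagonalizable.* Then the $T_x$ and their inverses are uniformly bounded. For a density matrix $R$ on one site, put

$$\Delta(R)=1-\max_{w\in S^2}\ \langle w^{\otimes2s},R\,w^{\otimes2s}\rangle .$$

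Fix $\delta>0$. Take a limit of translates of $\omega$ towards $-\infty$, and restrict it to the half chain $[0,\infty)$. By the proof of Proposition 6, there is $k$ such that measuring the sites $1,\dots,k$ leaves site $0$ in a conditional state with $\mathbb E\Delta<\delta$.

For fixed $k$, this expectation depends continuously on the state. So there are arbitrarily negative $a$ for which the same bound holds for $\omega$ at site $a$, after measuring the $k$ sites to its right. Choose $b$ in the same way, measuring sites to its left. The outcomes determine maximizing directions, which we write as $T_az$ and $T_bz'$.

After the measurements, discard the interval $(a,b)$. Prepare there the product state with directions $T_xz_x$, where $z_x$ moves from $z_{a+1}=z$ to $z_{b-1}=z'$ in steps of length $O(1/(b-a))$. Averaged over the outcomes, the new state agrees with $\omega$ outside $(a,b)$.

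Each of the two end bonds has energy at most $\|h\|\delta$. Each inner bond has energy $O((b-a)^{-2})$, because its vector lies within distance $O(1/(b-a))$ of $\ker h$. The total is at most $2\|h\|\delta+O(1/(b-a))$, which is arbitrarily small.

Conversely, zero-energy states are ground states [GW]. The remaining statements follow from Corollary 14 and Theorems 1 and 2. ∎

### 5.4. Kleinian groups

Let $\Gamma\subset PSL(2,\mathbb C)$ be a finitely generated infinite discrete group. Let $X$ be a Cayley graph of $\Gamma$, with constant spin, and put $T_\gamma=\gamma^{-1}$. The kernel (1.1) on an edge $\{\gamma,\gamma s\}$ depends only on the generator $s$. So the interaction can be chosen invariant under $\Gamma$.

**Corollary 15.** *If $\Gamma$ is convex cocompact and its limit set $\Lambda_\Gamma$ is not the whole sphere, then $\mathcal B_\infty$ is an extension of $C(\Lambda_\Gamma)$ by the compact operators on an infinite dimensional Hilbert space.*

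*Proof.* Let $o$ be the point of hyperbolic 3-space fixed by $SU(2)$. Then $\|\gamma\|^2=e^{\operatorname{dist}(o,\gamma o)}$, and $\zeta_\gamma$ is the endpoint of the ray from $o$ through $\gamma o$. So $\Sigma$ is a multiple of the Poincaré series at exponent $2$. This series converges when $\Lambda_\Gamma\neq S^2$ [Nic], and then $L=\Lambda_\Gamma$.

By convex cocompactness, for each $z\in\Lambda_\Gamma$ infinitely many points $\gamma o$ lie within a bounded distance of the ray from $o$ to $z$. For these $\gamma$, the product $\|\gamma^{-1}\|\,\|\gamma^{-1}z\|$ is bounded. Hence $z\notin E$, and Theorem 2 applies. ∎

The two polarized states of [GW] thus form the limit set of the cyclic group $z\mapsto qz$. For a Schottky group, acting on a regular tree, they are replaced by a Cantor set. For a cocompact Fuchsian group they are replaced by a circle.

### 5.5. Other pair interactions

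**Proposition 16.** *Let all spins be 1/2, and let $h_{xy}\ge0$ be any operators such that each range contains an entangled vector. Then either $h$ is a deformed ferromagnet, or $\mathcal Z$ is empty, a point, a segment or a three-dimensional ball.*

*Proof.* The finite volume part of the argument is as in [Bra, BOE]. Choose a spanning tree, and on each of its edges an entangled vector $\xi$ in the range of $h_{xy}$. The bilinear form $\langle\xi,a\otimes b\rangle$ is non-degenerate. So we can choose the $T_x$ recursively along the tree such that $\xi^\perp=(T_x\otimes T_y)\,\mathrm{Sym}^2\mathbb C^2$. By Lemma 4, the zero-energy vectors on any finite subtree $F$ lie in $\mathcal G_F$.

Each vector $\xi'$ in the range of any $h_{xy}$ defines a quadratic form $Q(v)=\langle\xi',T_xv\otimes T_yv\rangle$. If all these forms vanish, then (1.1) holds.

Otherwise take $Q\ne0$, and let $F$ be a subtree with $n$ sites that contains both ends of the corresponding edge. A zero-energy vector is the image of a symmetric tensor which, as a functional on $\mathcal P_n$, annihilates $Q\,\mathcal P_{n-2}$. This subspace has codimension two, so the ground space on $F$ has dimension at most two.

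Consequently $\mathcal Z$ contains no three states at mutual norm distance $2$. Their restrictions to large $F$ would be three almost orthogonal density matrices on a space of dimension at most two. As in Section 4.4, $\mathcal Z$ is the normal state space of a von Neumann algebra. That algebra has no three orthogonal non-zero projections, so it is $0$, $\mathbb C$, $\mathbb C^2$ or $M_2(\mathbb C)$. ∎

Together with Theorem 1, this describes the zero-energy states of all such interactions on every infinite connected graph.

## References

[ASW] F.C. Alcaraz, S.R. Salinas, W.F. Wreszinski: "Anisotropic ferromagnetic quantum domains", *Phys. Rev. Lett.* **75** (1995) 930–933.

[Bea] A.F. Beardon: *The geometry of discrete groups*, Springer, New York 1983.

[BG] S. Bravyi, D. Gosset: "Gapped and gapless phases of frustration-free spin-1/2 chains", arXiv:1503.04035.

[BH] F.G.S.L. Brandão, A.W. Harrow: "Quantum de Finetti theorems under local measurements with applications", *Commun. Math. Phys.* **353** (2017) 469–506.

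[BOE] N. de Beaudrap, T.J. Osborne, J. Eisert: "Ground states of unfrustrated spin Hamiltonians satisfy an area law", arXiv:1009.3051.

[BR] O. Bratteli, D.W. Robinson: *Operator algebras and quantum statistical mechanics*, vol. 2, 2nd ed., Springer, Berlin 1997.

[Bra] S. Bravyi: "Efficient algorithm for a quantum analogue of 2-SAT", arXiv:quant-ph/0602108.

[BS] C.A. Berger, B.I. Shaw: "Selfcommutators of multicyclic hyponormal operators are always trace class", *Bull. Amer. Math. Soc.* **79** (1973) 1193–1199.

[FNW] M. Fannes, B. Nachtergaele, R.F. Werner: "Finitely correlated states on quantum spin chains", *Commun. Math. Phys.* **144** (1992) 443–490.

[GK] S. Ghara, S. Kumar: "On sum of two subnormal kernels", arXiv:1703.02792.

[GW] C.-T. Gottstein, R.F. Werner: "Ground states of the infinite q-deformed Heisenberg ferromagnet", arXiv:cond-mat/9501123.

[HM] R.L. Hudson, G.R. Moody: "Locally normal symmetric states and an analogue of de Finetti's theorem", *Z. Wahrsch. verw. Gebiete* **33** (1976) 343–351.

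[Jun] P. Jung: "Extremal reversible measures for the exclusion process", *J. Stat. Phys.* **112** (2003) 165–191.

[JWZ] Z. Ji, Z. Wei, B. Zeng: "Complete characterization of the ground space structure of two-body frustration-free Hamiltonians for qubits", arXiv:1010.2480.

[Kad] R.V. Kadison: "A generalized Schwarz inequality and algebraic invariants for operator algebras", *Ann. of Math.* **56** (1952) 494–503.

[KN] T. Koma, B. Nachtergaele: "The complete set of ground states of the ferromagnetic XXZ chains", *Adv. Theor. Math. Phys.* **2** (1998) 533–558.

[LM] M. Lastres, S. Moudgalya: "The algebraic geometry of frustration-free ferromagnets: from ground state manifolds to unitary designs", arXiv:2612.35639.

[Ma1] T. Matsui: "On ground states of the one-dimensional ferromagnetic XXZ model", *Lett. Math. Phys.* **37** (1996) 397–403.

[Ma2] T. Matsui: "On the spectra of the kink for ferromagnetic XXZ models", *Lett. Math. Phys.* **42** (1997) 229–239.

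[MN] A. Messager, B. Nachtergaele: "Interface states of quantum spin systems", arXiv:math-ph/9809027.

[Nic] P.J. Nicholls: *The ergodic theory of discrete groups*, Cambridge University Press, Cambridge 1989.

[PPS] D. Polo Ojito, E. Prodan, T. Stoiber: "On frustration-free quantum spin models", arXiv:2507.03201.

[Sal] N. Salinas: "Products of kernel functions and module tensor products", in: *Topics in operator theory*, Birkhäuser, Basel 1988, 219–241.
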